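\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\C{{\mathbb C}}

\begin{document}
\title{Bridge numbers of arborescent links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the bridge number of every arborescent link. It is given by an explicit formula on the tree of the link, and it can be computed in polynomial time. The formula comes from an exact rule for the bridge number of a sum of arbitrary 2-string tangles. We also show that a reduced tree of an $n$-bridge arborescent link has at most $3n-4$ leaves, and that this bound is sharp.
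\end{abstract}

\section{Introduction}

The {\it bridge number} $b(L)$ of a link $L$ in $S^3$ is the least $n$ for which some sphere divides $(S^3,L)$ into two trivial $n$-string tangles. Equivalently, it is the least number of maxima of the height function on a link isotopic to $L$. The {\it arborescent links} are those assembled from rational tangles by tangle sums. They were classified by Bonahon and Siebenmann \cite{BS}, but their bridge numbers have been known only in special cases.

Boileau and Zieschang \cite{BZ} settled the case of Montesinos links, and Lustig and Moriah \cite{LM} treated a class of generalized Montesinos links. Jang listed the arborescent links of bridge number 3 \cite{J1}, and classified the 3-bridge spheres of the non-Montesinos ones \cite{J2}. Baader, Blair and Kjuchukova \cite{BBK} computed the bridge number for bipartite trees with nonzero even weights. With Misev \cite{BBKM}, they gave a general upper bound in terms of the shape of the tree, and proved equality for trees with many twigs and no weights $0,\pm1$.

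We give a formula which holds without any restriction. It decides, for every $n$, which arborescent links are $n$-bridge links. (We do not classify their bridge spheres up to isotopy.)

A {\it tangle} is a 3-ball with a properly embedded compact 1-manifold which has four endpoints. A {\it slope} on a four-punctured sphere is an isotopy class $s$ of loops with two punctures on each side. It lifts to a primitive homology class $\pm\tilde s$ of the covering torus, and two slopes are {\it adjacent} if their lifts form a basis. We write $R(s)$ for the rational tangle in which $s$ bounds a disk separating the strings.

Take the boundary of a flat annulus in $S^3$, and remove open ball neighborhoods of three disjoint spanning arcs. We call the result $Y$. Filling its boundary spheres $F_1,F_2$ with two tangles produces their sum, with boundary $F_3$. The double branched covering of $Y$ is $P\times S^1$, where $P$ is a pair of pants. Its first homology group $H$ is generated by the fiber $\tilde\varphi$ and the boundary loops $c_1,c_2,c_3$ of $P$, with $c_1+c_2+c_3=0$. The slope on $F_i$ which lifts to $\alpha c_i+\beta\tilde\varphi$, $\alpha\ge0$, is denoted by $\beta/\alpha$. The slope $\varphi=1/0$ encircles the annulus.

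An arborescent link is thus described by a {\it tree} with vertices of valence 1 and 3. The edges are disjoint Conway spheres, the trivalent vertices are copies of $Y$, and the leaves are rational tangles. We assume that the number $\ell$ of leaves is at least 3; this can always be arranged by inserting $Y\cup R(0)$. The tree is {\it reduced} if every leaf has slope in $\Q\setminus\Z$ in the coordinates of its neighbor.

\begin{notation}\label{weight}
A {\it state} on a four-punctured sphere is a pair $x=(s,j)$ of a slope and an integer. All pairs $(s,0)$ are identified with one {\it neutral} state $o$. We put $-x=(s,-j)$.

Given states $x_i=(s_i,j_i)$ on $F_i$ $(i=1,2,3)$, with $s_i=\beta_i/\alpha_i$, put
$$
N=\sum_{j_i<0,\ s_i\ne\varphi}|j_i|,\qquad
J=\sum_{s_i=\varphi}j_i,\qquad
I=\#\{i\mid j_i>0,\ s_i\in\Z\}.
$$
The {\it weight} of the triple is
$$
w(x_1,x_2,x_3)=N-\min(I,J+1)-\varepsilon .
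$$
Here $\varepsilon=0$, unless after a permutation of the indices we have $s_1,s_2\in\Q$, $s_3\in\Z$ and one of the following.
\begin{itemize}
\item[(C)] $s_1+s_2+s_3=0$, $j_1<0$ and $j_2,j_3>0$. Then $\varepsilon=\min(|j_1|,\,j_2,\,\lfloor j_3/\alpha_2\rfloor)$.
\item[(T)] $s_1+s_2+s_3=\pm1/(\alpha_1\alpha_2)$, $j_1,j_2>0$ and $j_3\ge\min(\alpha_1,\alpha_2)$. Then $\varepsilon=1$.
\end{itemize}
The same expression is used when some $j_i=\infty$.
\end{notation}

A {\it labeling} of a tree assigns opposite states $x$ and $-x$ to the two ends of each edge joining two trivalent vertices. On an edge leading to a leaf $R(t)$, the trivalent vertex always receives $(t,\infty)$. Each trivalent vertex $v$ then has a weight $w_v$, computed in its own coordinates.

\begin{theorem}\label{main}
Let $L$ be an arborescent link given by any tree with $\ell$ leaves. Then
$$
b(L)=\ell+\min\sum_v w_v,
$$
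where the minimum is taken over all labelings.
\end{theorem}

There are infinitely many labelings, but only a short list of states on each edge has to be examined.

\begin{corollary}\label{algorithm}
The bridge number of an arborescent link can be computed in polynomial time from its tree, with slopes and gluing matrices written in binary.
\end{corollary}

\begin{corollary}\label{leaves}
Let $L$ be given by a reduced tree with $\ell$ leaves, and put $n=b(L)$.

(1) We have $n\le\ell\le3n-4$. The upper bound is attained for every $n\ge3$.

(2) We have $n=\ell$ if and only if no edge joins two trivalent vertices whose slopes $\varphi$ are adjacent.
\end{corollary}

Theorem \ref{main} is a special case of a result about arbitrary links. A {\it piece} is the complement $W$ of $r\ge0$ open balls with disjoint closures in $S^3$, together with a nonempty properly embedded compact 1-manifold meeting each boundary sphere in four points. In Section \ref{spheres} we define its {\it profile} $f_W(x_1,\dots,x_r)$, an integer depending on one state for each boundary sphere. Variables which play no role are omitted from the notation.

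\begin{theorem}\label{profile}
(1) If $L$ is a link, then $f_L=b(L)$.

(2) If two pieces $W$ and $W'$ are glued along a boundary sphere, then
$$f_{W\cup W'}=\min_x\bigl(f_W(x)+f_{W'}(-x)\bigr),$$
where $x$ runs over the states on that sphere.

(3) The profile of $Y$ is $w$.
\end{theorem}

We now describe the method. Adapting Schultens' proof \cite{Sc} of Schubert's theorems, Blair \cite{Bl} showed that one side of a Conway sphere can be made to look like a neighborhood of an arc. A state records which side this is, its meridian, and the number of monotone segments of the arc. To obtain an equality we must treat many spheres at once, and control the directions of the strings at the punctures. We achieve this by tying small trefoils in the strings. They can be removed at the end by the theorem of Schubert \cite{Sb} and Doll \cite{Do} (see also \cite{TT}) that
\begin{equation}\label{add}
b(L\# L')=b(L)+b(L')-1
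\end{equation}
for all links $L,L'$. The inequality $f_Y\le w$ comes from explicit models. For the converse, we fill $Y$ with suitable test tangles and estimate the result by linear representations. The terms (C) and (T) correspond to cable knots and torus knots in the double branched covering.

Section \ref{spheres} defines the profile and gives the moves on Conway spheres. Section \ref{gluing} proves Theorem \ref{profile} (1) and (2). The models are constructed in Section \ref{upper}, and the test tangles in Section \ref{lower}. Section \ref{finish} completes the proofs of the two theorems, and Section \ref{apps} contains the corollaries and an example.

\section{Conway spheres and the height function}\label{spheres}

Let $h:S^3\to[-1,1]$ be the standard height function, and identify the complement of its two poles with $S^2\times(-1,1)$. We consider configurations of strings and disjoint spheres, each sphere meeting the strings transversely in four punctures. A string may end at a puncture. We assume general position: everything misses the poles, $h$ is Morse on the strings and the spheres, and all critical points and punctures are distinct and have distinct heights.

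For a sphere $F$, let $\Gamma(F)$ be the tree whose points are the components of the level sets of $h|_F$. Its leaves are the extrema, and its trivalent vertices are the saddles. At a saddle, two edges leave in the same vertical direction. They are the {\it legs}, and the third edge is the {\it waist}. The two loops of the singular level curve bound disks with disjoint interiors in the level sphere. Near the loops these disks lie on one side of $F$, the {\it inner side} of the saddle. This side is determined locally: one enters it by moving from the saddle point vertically in the direction of the waist. A {\it cap} is a disk in $F$ which is bounded by a level curve and contains exactly one critical point.

The {\it pattern} of $F$ consists of $\Gamma(F)$ with its edges directed upward, the inner sides, the order of the punctures along the edges, and, for each puncture, the side which the string enters when going upward.

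\begin{definition}
A ball $X$ bounded by $F$ is a {\it $j$-tube} $(j\ge1)$ if the following hold.
\begin{itemize}
\item[(i)] $F$ has $j-1$ saddles, $X$ is the inner side of each, and each waist leads directly to an extremum. The other $j$ edges of $\Gamma(F)$ then form a path.
\item[(ii)] The punctures lie on this path, the first two on its first edge and the last two on its last edge. At each puncture the string enters $X$ when it moves in the vertical direction of the corresponding end of the path.
\end{itemize}
The slope of the tube is that of the level curves between the two pairs of punctures. We call $F$ {\it neutral} if it has no saddles and all four strings enter the same side when going upward.
\end{definition}

\begin{definition}
A {\it position} of a piece $W$ is obtained by tying $k\ge0$ local trefoils in its strings and embedding the result in $S^3$, with either orientation. Its {\it cost} is
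$$\tfrac12\,\#\{\text{critical points of $h$ on the strings}\}-k.$$
For $j>0$, a boundary sphere $F$ is {\it in state} $(s,j)$ if the ball bounded by $F$ away from $W$ is a $j$-tube of slope $s$. It is in state $(s,-j)$ if the ball containing $W$ is such a tube, and in state $o$ if it is neutral. The profile $f_W(x_1,\dots,x_r)$ is the infimum of the costs of positions with the given states.
\end{definition}

In each state an even number of strings enter $W$ going upward, so these costs are integers. States and costs are unchanged by turning $S^3$ upside down. We will see in Sections \ref{gluing} and \ref{upper} that profiles are finite.

We use two operations from \cite{Sc}. We describe them for a cap $D$ with a maximum.

{\it Passing a cap over the pole.} There is an ascending arc from the maximum of $D$ to the north pole which misses the strings and meets the spheres only at maxima. (Whenever the arc meets a sphere, let it climb underneath that sphere to a maximum.) Push these maxima along the arc and over the pole, starting with the highest and ending with that of $D$. No string and no pattern changes.

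{\it Squeezing.} Let $u=h(\partial D)$, and let $B$ be one of the two balls into which $D$ divides $h^{-1}[u,1]$. Suppose that every string through $D$ leaves $B$ when going upward. By the first operation we may assume that $B$ misses the pole. A level-preserving isotopy makes $B$ a vertical cylinder with a slightly rounded lid. Compress everything in $B$, outside a thin collar of $D$, into a thin layer above the base. The strings which leave $B$ now climb through the collar to their punctures. Above the layer, $B$ contains only these unknotted monotone arcs, so we can lower the lid along them to the top of the layer. No critical point is created, and the patterns outside $D$ are unchanged.

Parts (2) and (3) of the next lemma are versions of Lemmas 2 and 3 of \cite{Sc}; see also \cite{Bl}.

\begin{lemma}\label{moves}
Each of the following can be done without changing the total cost or the patterns of the spheres other than $F$.

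(1) Let $p$ be the puncture of a cap of $F$ which is nearest in height to the extremum. The direction of the string at $p$ can be reversed, keeping the rest of the pattern of $F$.

(2) Suppose that a leg of a saddle $\sigma$ bounds a cap, and that all strings through this cap leave the inner side of $\sigma$ when moving in the direction of the extremum. Then $\sigma$ can be canceled with the extremum.

(3) Suppose that two saddles with different inner sides have a common unpunctured leg, and that their waists bound unpunctured caps. Then the number of saddles of $F$ can be reduced.
\end{lemma}

\begin{proof}
(1) Say the extremum is a maximum. Take the cap whose boundary is just below $p$, and squeeze the side $B$ which the string leaves when going upward. Just above the new lid, tie a tiny trefoil with one maximum and one minimum. This does not change the cost. Push the lid along the string, as a thin finger, until it has just passed the new maximum. The finger meets no other part of the configuration and has no saddle. The string now enters $B$ when going upward.

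(2) Again let the extremum be a maximum. Near the level of $\sigma$ we may take everything to be vertical, except for a horizontal band of $F$ which represents $\sigma$. Squeeze the inner side of the cap, push the resulting layer just below the level of the band, and lower the lid to that level. The lid and the band form a horizontal disk. The surface $F$ ascends from one arc of its boundary and descends from the complementary arc, so a slight tilt leaves no critical point there.

(3) Let $\sigma_1,\sigma_2$ be the saddles, at heights $u_1>u_2$. Make the common leg a vertical annulus $c\times(u_2,u_1)$. Represent $\sigma_i$ by a horizontal band attached to $c$, using disjoint arcs of $c$ for the two bands. Since the inner sides differ, the bands lie over different disks $Q_1,Q_2\subset S^2$ bounded by $c$.

Let $Q$ be $Q_1$, slightly enlarged at the foot of the first band and slightly shrunk elsewhere. For small $\delta$, the configuration meets a neighborhood of $\partial Q\times[u_2-\delta,u_1+\delta]$ in just two vertical strips of $F$. Hence we may reparametrize the height in $Q\times[u_2-\delta,u_1+\delta]$ so that the first band drops to height $u_2-\delta/2$. There it joins two distinct level curves, one of which bounds the former waist cap of $\sigma_2$. This unpunctured cap is now bounded by a leg, and (2) applies.
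\end{proof}

Note that in (1) the trefoil is tied on the side opposite to $B$, and exactly one of its two critical points ends up in $B$.

\begin{lemma}\label{transplant}
Let $X$ and $X'$ be $j$-tubes in two configurations, and let $g:\partial X'\to\partial X$ be a homeomorphism of punctured spheres which matches their slopes. Then the contents of $X$ can be replaced by those of $X'$, attached by $g$, without adding critical points on the strings or changing the states of the other spheres. The same holds for every $g$ if $\partial X$ and $\partial X'$ are neutral.
\end{lemma}

\begin{proof}
By passing caps over the poles, we may assume that neither ball contains a pole. The components of the level sets of $h|_X$ form a graph, which is a tree because $X$ is simply connected. The natural map from $\Gamma(\partial X)$ to this tree is locally injective. Indeed, at a saddle the components bounded by the two legs lie in disjoint level disks, since $X$ is the inner side. A locally injective map of trees is injective, so each regular level component of $X$ has at most one boundary curve. None is a sphere, as $X$ contains no pole. Thus they are all disks, and the same holds for $X'$.

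Turn $X'$ upside down if necessary, so that ends which correspond under $g$ are both maxima or both minima. In the neutral case, make the directions of the strings agree. There is then a diffeomorphism from $X'$ onto a slightly smaller copy of $X$ which takes level disks to level disks and is increasing along each edge of the tree. It preserves the critical points and patterns of the contents, and it may be composed with a height-preserving reflection. We choose it so that the punctures of $X'$ land very near the extrema toward which the entering strings are heading.

The two sets of punctures can now be joined by monotone arcs in the collar between the balls. In the tube case these arcs can form any 2-braid at each end, and in the neutral case any 4-braid. Together with the reflection, the half twists at the two ends generate all mapping classes preserving the slope and its two sides, and the 4-braids generate all mapping classes. Hence $g$ can be realized.
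\end{proof}

\section{Proof of Theorem \ref{profile} (1) and (2)}\label{gluing}

Assertion (1) follows from (\ref{add}).

By Lemma \ref{transplant}, positions of $W$ and $W'$ in states $x$ and $-x$ can be combined into a position of $W\cup W'$, and the costs add. This gives one inequality in (2). It also shows that the costs in given states are bounded below: a tangle has positions in every state, so we may fill all boundary spheres with fixed positions of tangles and apply (1).

For the other inequality, take a position of $W\cup W'$, and let $F$ be the gluing sphere. We regard each trefoil as tied in $W$ or in $W'$. Among the positions with the same cost and the same boundary states, choose one for which the number $m$ of saddles of $F$ is least. It suffices to show that, after applying Lemma \ref{moves} (1), $F$ is neutral or bounds a tube.

{\bf Case 1.} $m=0$.

Apply Lemma \ref{moves} (1) to the highest and the lowest puncture if necessary, so that the upper two strings have the same direction, and so do the lower two. If all four directions agree, then $F$ is neutral. Otherwise one side of $F$ is a 1-tube.

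{\bf Case 2.} $m\ge1$.

There are $2m$ legs, counted at their saddles, and only $m-1$ edges joining two saddles. So at least two legs bound caps. By Lemma \ref{moves} (1), (2) and minimality, each such cap has at least two punctures. Hence there are exactly two such caps, each with two punctures, and every edge joining two saddles is a leg at both ends. The saddles therefore form a chain, and all waists bound unpunctured caps. By Lemma \ref{moves} (3), all saddles have the same inner side $X$. On each punctured cap, make the two directions agree by Lemma \ref{moves} (1). By Lemma \ref{moves} (2), both strings enter $X$ when moving in the direction of the extremum. Thus $X$ is an $(m+1)$-tube. \qed

\section{Upper bounds for the profile of $Y$}\label{upper}

\begin{lemma}\label{arc}
(1) Let $\tau$ be an arc with $j$ monotone segments which meets a configuration only in its endpoints, these being regular points of the strings. Removing a neighborhood of $\tau$ gives a new boundary sphere in state $(s,j)$, where $s$ is the meridian of $\tau$, and lowers the cost by $1$.

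(2) We have $f_{R(s)}(s,-j)\le1$ for $j\ge0$, and $f_{R(t)}(s,j)\le0$ if $j\ge1$ and $s,t$ are adjacent.

(3) For every piece $W$ with boundary, $f_{W\cup R(s)}=1+\min_{j>0}f_W(s,j)$.
\end{lemma}

\begin{proof}
(1) A thin neighborhood of $\tau$ is a $j$-tube, except that at each end the puncture nearest to the extremum has the wrong direction. Correct it by Lemma \ref{moves} (1). At each end, the outside gains one trefoil and only one critical point, so its cost falls by $1/2$.

(2) For the first bound, put one string with one critical point at each end of a $j$-tube, or two such strings side by side if $j=0$. For the second, apply (1) to a round circle and a chord with $j$ monotone segments in the flat disk which it bounds.

(3) The inequality $\le$ follows from (2) and gluing. Conversely, in a position of $W\cup R(s)$ we may regard the trefoils as tied in $W$. Put the core arc of $R(s)$ in general position and apply (1).
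\end{proof}

\begin{lemma}\label{vertical}
If $j_1+j_2+j_3=-1$, then $f_Y((\varphi,j_1),(\varphi,j_2),(\varphi,j_3))\le0$.
\end{lemma}

\begin{proof}
Suppose first that $j_1=-n$ and $j_2,j_3\ge0$. Run the two edges of a narrow ribbon through an $n$-tube. Counting the turns at the two ends, the ribbon turns $n+1=(j_2+1)+(j_3+1)$ times. Remove a ball around the part of the ribbon containing the first $j_2+1$ turns, and another around the part containing the remaining turns. These can be taken to be $j_i$-tubes, or to have neutral boundary if $j_i=0$. What remains is $Y$, with monotone strings.

Otherwise we may assume that $j_1=-n_1$ and $j_2=-n_2$ are negative, and $j_3=n_1+n_2-1$. Take an arc with $j_3$ monotone segments which crosses the level $0$ exactly once, downward, in its $n_1$-th segment. Let $X_3\subset\operatorname{Int}X$ be two thin $j_3$-tubes around it, and put
$$X_1=X\cup h^{-1}[-1,\delta],\qquad X_2=X\cup h^{-1}[-\delta,1]$$
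for small $\delta>0$. In $(X_1\cap X_2)\setminus\operatorname{Int}X_3$ take six monotone strings: two crossing the collar of $X_3$ at each end, and two vertical ones between the levels $\pm\delta$. This piece is $Y$, and $\varphi$ is the meridian of the arc. After its horizontal boundary disk is tilted to have one extremum, $X_i$ is an $n_i$-tube for $i=1,2$.
\end{proof}

\begin{lemma}\label{ineq}
On every boundary sphere of every piece $W$, the following hold.

(1) $f_W(s,j+1)\le f_W(s,j)\le f_W(s,j+1)+1$ for all $j\in\Z$.

(2) $f_W(s,1)\le f_W(s',-1)-1$ if $s$ and $s'$ are adjacent.
\end{lemma}

\begin{proof}
The piece $Z=Y\cup R(0)$ is the product of a four-punctured sphere and an interval. By Lemmas \ref{vertical} and \ref{arc} (2), $f_Z((\varphi,j_1),(\varphi,j_2))$ is at most $0$ if $j_1+j_2=1$, and at most $1$ if $j_1+j_2=-1$. Gluing $Z$ to $W$, with $\varphi$ matched to $s$, gives (1).

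Next take a round circle in a vertical plane, and two unknotted monotone chords with interleaved endpoints, one on each side of the plane. The chords lift to a Hopf link. Their exterior is $Z$, and their meridians are adjacent slopes. By Lemma \ref{arc} (1), $f_Z((s',1),(s,1))\le1-2$. Gluing gives (2).
\end{proof}

Every piece has a position in which all boundary spheres are small and neutral. So (1) shows that positions exist in all states, and profiles are finite.

\begin{lemma}\label{horizontal}
Let $s_3\in\Z$ and $s_1+s_2+s_3=0$, and let $d\ge1$ be the denominator of $s_2$. Then $f_Y((s_1,-j),(s_2,j),(s_3,dj))\le-1$ for all $j\ge1$.
\end{lemma}

\begin{proof}
The tangle $Y\cup R(s_2)\cup R(s_3)$ is $R(s_1)$. It is the quotient of $S^1\times D^2$ by $(\theta,z)\mapsto(-\theta,\bar z)$. The core arcs $\tau_2$ and $\tau_3$ of $R(s_2)$ and $R(s_3)$ lift to the core of this solid torus and to a regular fiber winding $d$ times. Thus $\tau_2$ joins the two strings, and $\tau_3$ runs along $\tau_2$ exactly $d$ times, turning around a string between successive passes.

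Embed the tangle as a thin neighborhood of $\tau_2$, so that $\tau_2$ has $j$ monotone segments and the two strings are short and monotone. Then $\tau_3$ can be given $d(j-1)+(d-1)$ critical points, that is, $dj$ monotone segments. Remove $\tau_2$ and $\tau_3$ by Lemma \ref{arc} (1); the cost becomes $-2$. Finally, prolong the strings slightly and correct one puncture at each end of the outer sphere by Lemma \ref{moves} (1). The two trefoils are tied outside the piece, and two critical points enter it. The cost is now $-1$.
\end{proof}

\begin{proposition}\label{up}
We have $f_Y\le w$.
\end{proposition}

\begin{proof}
If all slopes are $\varphi$, then $f_Y\le\max(0,-1-J)$ by Lemmas \ref{vertical} and \ref{ineq} (1). In general, Lemma \ref{ineq} allows us to replace each state counted by $I$ with $(\varphi,-1)$, subtracting 1 from the bound. It also allows us to replace the other states of slope different from $\varphi$ with $o$, adding $N$ in total. Hence
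$$f_Y\le N-I+\max(0,-1-J+I)=N-\min(I,J+1).$$
This suffices if $\varepsilon=0$. In case (C) with $\varepsilon>0$, Lemma \ref{horizontal} with $j=\varepsilon$ and Lemma \ref{ineq} (1) give $f_Y\le-1+(|j_1|-\varepsilon)=w$. In case (T), assume that $\alpha_2\le\alpha_1$. The slope $s'=-s_2-s_3$ is adjacent to $s_1$, and so
$$f_Y\le f_Y((s',-1),(s_2,1),(s_3,\alpha_2))-1\le-2=w.\qedhere$$
\end{proof}

\section{Test tangles and representations}\label{lower}

For an odd number $e=2m+1\ge3$, put $E=Y\cup R(1/2)\cup R(-m/e)$. Its double branched covering is the exterior of a torus knot of type $(2,e)$, with meridian $\tilde0$ and fiber $\tilde\varphi$. Proposition \ref{up} in case (T) gives $f_E(0,2)\le0$.

Let $s$ and $\lambda$ be adjacent slopes. View $R(\lambda)$ as $D^2\times[0,1]$ with two straight strings, the cross-sections having boundary slope $s$. Each section $D^2\times[a,b]$ is again a copy of $R(\lambda)$. Let $U_n=U_n(s,\lambda,e)$ be the result of replacing $n-1$ disjoint sections by copies of $E$, matching the slopes $0,\varphi$ with $s,\lambda$. Thus $U_1=R(\lambda)$, and $U_n$ is a sum of $U_{n-1}$ and $E$. Lemma \ref{vertical}, applied to $(j_1,j_2,j_3)=(1-n,-2,n)$, shows inductively that
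\begin{equation}\label{test}
f_{U_n}(s,n)\le0.
\end{equation}

Let $O(L)$ be the $\pi$-orbifold group of a link or piece $L$, that is, the group of the complement of the strings modulo the squares of the meridians. The group $O(R(\lambda))$ is the quotient of the boundary group by $\lambda$. It is infinite dihedral, and any slope adjacent to $\lambda$ generates its cyclic subgroup of index 2.

We use reflections to bound bridge numbers, as in \cite{BZ,BBK}. A {\it reflection} of a complex vector space $V$ is a map $v\mapsto v-a^*(v)a$ with $a\in V$, $a^*\in V^*$ and $a^*(a)=2$. A {\it reflection representation} of $O(L)$ sends all meridians to reflections. Its {\it rank} is the dimension of $\sum_g(g-1)V$. It suffices to take this sum over generators, and $O(L)$ is generated by $b(L)$ meridians. Hence the rank is at most $b(L)$. A rational subtangle $R$ is {\it visible} if a generator of the cyclic subgroup of index 2 in $O(R)$ has an eigenvalue different from 1.

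\begin{lemma}\label{reflection}
Suppose that a link $L$ has a reflection representation of rank $r$ for which a subtangle $R(\lambda)$ is visible. Then the link obtained by replacing it with $U_n$ has a reflection representation of rank $r+n-1$. Visible subtangles disjoint from $R(\lambda)$ remain visible.
\end{lemma}

\begin{proof}
All sections of $R(\lambda)$ are visible, so it suffices to insert one copy of $E$. The quotient of $O(E)$ by the fiber is the group of its base orbifold,
$$\Delta=\langle r_0,r_1,r_2\mid r_0^2,\ r_1^2,\ r_2^2,\ (r_0r_1)^2,\ (r_0r_2)^e\rangle .$$
Meridians map to conjugates of the $r_i$. The boundary group maps onto $\langle r_1,r_2\rangle$, with kernel generated by the fiber, and this identifies $\langle r_1,r_2\rangle$ with $O(R(\lambda))$. So the group of the new link maps onto the product of $O(L)$ and $\Delta$ amalgamated along $O(R(\lambda))$.

Let $r_1,r_2$ act on $V$ by the reflections given by $(a_1,a_1^*)$ and $(a_2,a_2^*)$. Visibility means that $a_1^*(a_2)a_2^*(a_1)\ne4$. In particular $a_1,a_2$ are independent, and so are $a_1^*,a_2^*$. Let $O(L)$ act on $V\oplus\C$, trivially on $\C$. We can choose $a_0\notin V$, and then $a_0^*$, so that
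$$a_1^*(a_0)=a_0^*(a_1)=0,\quad a_2^*(a_0)=a_0^*(a_2)=-2\cos(\pi/e),\quad a_0^*(a_0)=2.$$
The corresponding reflection $r_0$ satisfies the relations of $\Delta$. It raises the rank by one, and the old eigenvalues are retained.
\end{proof}

Now fix states $x_i=(s_i,j_i)$ on $\partial Y$, and write $f=f_Y(x_1,x_2,x_3)$. A set $S$ of indices with $j_i>0$ is {\it admissible} if, for some prime $q$, there is a nonzero homomorphism $\chi:H\to\Z/q$ such that $\chi(\tilde s_i)=0$ for $i\in S$, and $\chi(\tilde s_i)\ne0$ whenever $j_i<0$.

If $|S|\le2$, then $S$ is admissible provided that no $\tilde s_i$ with $j_i<0$ lies in the rational span of $\{\tilde s_k\mid k\in S\}$. (Reduce a suitable homomorphism $H\to\Z$ modulo a large prime.) If $|S|=3$, then $S$ is admissible unless the $\tilde s_i$ generate $H$.

\begin{lemma}\label{bounds}
(1) If $I=0$, then $f\ge N$.

(2) If $S$ is admissible, then $f\ge-1-\sum_{i\notin S}j_i$.

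(3) If all $j_i>0$, then $f\ge-2$.
\end{lemma}

\begin{proof}
For any tangles $T_i$ we have
\begin{equation}\label{fill}
b(Y\cup T_1\cup T_2\cup T_3)\le f+\sum_i f_{T_i}(-x_i).
\end{equation}
Taking $T_i=R(s_i)$ proves (3). For (1) and (2) we start from a link $L_0=Y\cup R(t_1)\cup R(t_2)\cup R(t_3)$.

(1) Let $\nu$ be the number of indices with $j_i<0$ and $s_i\ne\varphi$. For these, choose $t_i\in\Q\setminus\Z$ adjacent to $s_i$. Put $t_i=s_i$ if $j_i>0$, and $t_i=1/2$ in the remaining cases. No $t_i$ is an integer. The quotient of $O(L_0)$ by the fiber is the triangle Coxeter group whose exponents are the denominators of the $t_i$, with $0$ read as $\infty$. Its geometric representation has rank 3, and $R(t_i)$ is visible whenever $t_i\ne\varphi$.

For the $\nu$ indices above, replace $R(t_i)$ by $U_{|j_i|}(s_i,t_i,3)$. By Lemma \ref{reflection}, the left side of (\ref{fill}) is at least $3+N-\nu$. By (\ref{test}) and Lemmas \ref{arc} (2) and \ref{ineq} (1), the right side is at most $f+3-\nu$.

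(2) Choose the $t_i$ so that $\chi(\tilde t_i)=0$, with $t_i=s_i$ for $i\in S$, and with $t_i$ adjacent to $s_i$ when $j_i<0$. The last choice is possible because $\chi(\tilde s_i)$ generates $\Z/q$. Then $\chi$ defines a nontrivial complex character of the double branched covering of $L_0$, which is inverted by the covering involution. The induced 2-dimensional representation of $O(L_0)$ is a reflection representation of rank 2. If $j_i<0$, then $R(t_i)$ is visible, and we replace it by $U_{|j_i|}(s_i,t_i,3)$.

The left side of (\ref{fill}) is at least $2+\sum_{j_i<0}(|j_i|-1)$. The term $f_{T_i}(-x_i)$ is at most $0$ if $j_i<0$, at most $1$ if $i\in S$, and at most $1+j_i$ otherwise. This gives (2).
\end{proof}

The thresholds in (C) and (T) need a different representation. It uses Levelt's pair of companion matrices from the theory of hypergeometric groups (see \cite{BH}).

\begin{lemma}\label{cable}
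Let $\lambda$ on $F_1$ and $s_2$ on $F_2$ have denominators $e>d\ge1$, and let $s$ be adjacent to $\lambda$. Put $T=Y\cup U_n(s,\lambda,e)\cup R(s_2)$, where $e$ is required to be odd only if $n>1$. Then, for $s_3\in\Z$ and $j\ge1$,
$$f_T(s_3,j)\ge n-j/d.$$
\end{lemma}

\begin{proof}
Take a position of $T$ in state $(s_3,j)$, with cost $c$ and with $k$ trefoils. Fill the tube with $R(s_3)$ as in Lemma \ref{arc} (2). We obtain a link with $c+k+1$ minima. The core arc of the tube, with its endpoints at regular points of the link, lifts to a knot $K$ with $j$ minima in the double branched covering $M$. We have
$$\pi_1(M\setminus K)=G*(\Z/3)*\dots*(\Z/3),$$
with $k$ cyclic factors, where $G$ is the group of the double branched covering of $T$. Sweep out $M\setminus K$ from below. We start with two balls. Each minimum of the link adds a 1-handle, each minimum of $K$ adds a meridian as a generator, and the maxima add only relations. So $\pi_1(M\setminus K)$ is generated by $c+k$ elements together with $j$ meridians of $K$.

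Let $\mathbb F=\C$ if $n=1$, and let $\mathbb F$ be algebraically closed of characteristic 2 if $n>1$. Put $V=\mathbb F^d$. Let $A$ be the companion matrix of a monic divisor of degree $d$ of $(t^e-1)/(t-1)$, and let $B$ be that of $t^d-1$. Then $A^e=B^d=1$, the matrix $A$ is diagonalizable without eigenvalue 1, and $A-B$ has rank at most 1. Represent $\pi_1(P\times S^1)$ on $V$ by
$$c_1\mapsto A^{-1},\qquad c_2\mapsto B,\qquad c_3\mapsto B^{-1}A,\qquad\tilde\varphi\mapsto1.$$
This kills $\tilde\lambda$ and $\tilde s_2$. A meridian $\mu=\tilde s_3$ of $K$ satisfies $\dim(\mu-1)V\le1$. The denominator of $s$ is prime to $e$, so $\tilde s$ acts diagonalizably, and its eigenvalues are nontrivial $e$-th roots of unity.

The double branched covering $\widetilde U$ of $U_n$ is the exterior of a connected sum of $n-1$ torus knots of type $(2,e)$, with meridian $\tilde s$. In each summand the fiber is homologous to $\pm2e\tilde s$, so $\tilde\lambda$ is a multiple of $e\tilde s$ in $H_1(\widetilde U)$. Hence the representation extends over $\pi_1(\widetilde U)$ through its abelianization, and thus to $G$. Let each factor $\Z/3$ act by a primitive cube root of unity.

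Let $\mathcal Z$ be the space of cocycles $z:\pi_1(M\setminus K)\to V$ with $z(\mu)\in(\mu-1)V$. The cocycle identity gives the same condition for all conjugates of $\mu^{\pm1}$. A cocycle is determined by its values on generators, so
$$\dim\mathcal Z\le d(c+k)+j.$$

We exhibit three independent subspaces of $\mathcal Z$. First, the cocycles vanishing on $G$ form a space of dimension $dk$. Second, the coboundaries form a space of dimension $d$, and a nonzero one does not vanish on $c_1$.

For the third, note that the Alexander module of $\widetilde U$ is a sum of $n-1$ copies of $\Z[t^{\pm1}]/(1-t+\dots+t^{e-1})$. In characteristic 2 this polynomial vanishes at every nontrivial $e$-th root of unity. Therefore $\dim H^1(\widetilde U;V)=d(n-1)$, which also holds when $n=1$. Since $\tilde s-1$ is invertible on $V$, each class has a unique representative vanishing on $\tilde s$, and it vanishes on the whole peripheral subgroup. Extend these representatives by zero over the rest of the group. They vanish on $c_1$ and on $\mu$.

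Thus $\dim\mathcal Z\ge dk+d+d(n-1)$, and $dc+j\ge dn$.
\end{proof}

\section{Proofs of Theorems \ref{profile} (3) and \ref{main}}\label{finish}

{\sc Proof of Theorem \ref{profile} (3).}
By Proposition \ref{up}, it remains to show that $f\ge w$. Put $S_0=\{i\mid j_i>0,\ s_i\ne\varphi\}$. In $H$, the homology groups of two different boundary tori meet only in the multiples of $\tilde\varphi$. For $s_2,s_3\in\Q$, the class $\tilde s_1$ lies in the rational span of $\tilde s_2,\tilde s_3$ exactly when $s_1=-s_2-s_3$. Hence $S_0$ is admissible unless all three slopes are in $\Q$ and, up to a permutation, one of the following holds.
\begin{itemize}
\item[(a)] $j_1<0$, $j_2,j_3>0$ and $s_1+s_2+s_3=0$.
\item[(b)] All $j_i>0$ and $\alpha_1\alpha_2\alpha_3|s_1+s_2+s_3|=1$.
\end{itemize}

{\bf Case 1.} Neither (a) nor (b) holds.

Then $\varepsilon=0$, and Lemma \ref{bounds} (2) for $S_0$ gives $f\ge N-J-1$. It remains to prove that $f\ge N-I$ when $I\le J$. For $I=0$ this is Lemma \ref{bounds} (1). Otherwise $I,J\ge1$, and we may assume that $s_2=\varphi$, $s_3\in\Z$ and $j_2,j_3>0$.

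If $j_1=0$, or if $j_1<0$ and $s_1\ne\varphi$, then $\{2,3\}$ is admissible and $f\ge N-1$. If $j_1<0$ and $s_1=\varphi$, then $N=0$, and Lemma \ref{ineq} (1) reduces the claim to the case $j_1=0$. If $j_1>0$ and $s_1\notin\Z$, then $\{1,2,3\}$ is admissible and $f\ge-1$. If $j_1>0$ and $s_1\in\Z$, then $I=2$ and Lemma \ref{bounds} (3) applies.

{\bf Case 2.} (a) or (b) holds, and $I=0$.

Then $J=\varepsilon=0$, and $f\ge N=w$ by Lemma \ref{bounds} (1).

{\bf Case 3.} (a) holds, and $I\ge1$.

We may assume that $s_3\in\Z$. Put $n=|j_1|$ and $d=\alpha_1=\alpha_2$. We are in case (C), so $w$ is the largest of
$$-1,\qquad n-1-j_2,\qquad n-1-\lfloor j_3/d\rfloor .$$
Replacing $x_1$ by $o$ does not increase $f$ and makes $\{2,3\}$ admissible, so $f\ge-1$. The set $\{3\}$ is admissible, so $f\ge n-1-j_2$. The denominators of the slopes adjacent to $s_1$ contain an arithmetic progression of difference $d$ whose terms are prime to $d$. So one such slope $\lambda$ has odd denominator $e>d$. For $T=Y\cup U_n(s_1,\lambda,e)\cup R(s_2)$, gluing and Lemma \ref{cable} give
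$$f+1\ge f_T(s_3,j_3)\ge n-j_3/d.$$
Since $f$ is an integer, the third bound follows.

{\bf Case 4.} (b) holds, and $I\ge1$.

We may assume that $s_3\in\Z$ and $\alpha_2\le\alpha_1$. If $j_3\ge\alpha_2$, then $w=-2\le f$. Otherwise $\alpha_2\ge2$ and $w=-1$. Moreover $\alpha_1>\alpha_2$, because these numbers are coprime. Apply Lemma \ref{cable} with $n=1$ to $T=Y\cup R(s_1)\cup R(s_2)$. We obtain $f+2\ge1-j_3/\alpha_2>0$, so $f\ge-1$. \qed

\medskip
{\sc Proof of Theorem \ref{main}.}
Cut $(S^3,L)$ along the spheres which separate two copies of $Y$. Each resulting piece is a copy of $Y$ with some number $a$ of leaves attached. By Lemmas \ref{arc} (3) and \ref{ineq} (1) and Theorem \ref{profile} (3), its profile is $a+w$, where a leaf $R(t)$ contributes the entry $(t,\infty)$. Now apply Theorem \ref{profile} (2) to each cutting sphere, and then Theorem \ref{profile} (1). \qed

\section{Proofs of the corollaries}\label{apps}

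Consider a reduced tree. We call an edge {\it interior} if it joins two trivalent vertices. A labeling is {\it minimal} if it minimizes $\sum w_v$ and, subject to this, the sum of $|j|$ over the interior edges.

\begin{lemma}\label{minimal}
In a minimal labeling, suppose that a vertex $v$ has a state $x_1=(s_1,-n)$ with $n>0$. Then one of the following holds.

(i) $s_1=\varphi$, and $n-1$ is at most the sum of the positive $j_i$ with $s_i=\varphi$.

(ii) Condition (C) holds at $v$, and $n\alpha_1\le j_3$.
\end{lemma}

\begin{proof}
Replace $n$ by $n-1$ on this edge. By Lemma \ref{ineq} (1), the weight at the other end grows by at most 1. By minimality, $w_v$ cannot decrease. If $s_1=\varphi$, this forces $J+1\ge I\ge0$, which gives (i). Otherwise $N$ falls by 1, so $\varepsilon$ must fall too. This happens only in case (C) with $\varepsilon=n$, which gives (ii).
\end{proof}

For an edge $\eta$ at a trivalent vertex $v$, the {\it branch} of $(v,\eta)$ is the component containing $v$ after $\eta$ is deleted.

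\medskip
{\sc Proof of Corollary \ref{algorithm}.}
A vertex with a leaf of integral slope forms a product with that leaf, and can be deleted. At a vertex with a leaf of slope $\varphi$, the link is the connected sum of the two links obtained by closing the other two tangles with $R(\varphi)$. A union of two rational tangles has bridge number 1 if the slopes are adjacent, and 2 otherwise. By (\ref{add}), we may therefore assume that the tree is reduced.

The $j_i$ which bound $n$ in Lemma \ref{minimal} then belong to interior edges. By induction, $n$ is less than the number of leaves in the branch. In particular, $|j|<\ell$ on all interior edges, and $\alpha_1<\ell$ in (ii).

Define sets of slopes $\Sigma(v,\eta)$ recursively. For each of the other two edges at $v$, take the set of the neighboring vertex on that edge, or the single slope of the leaf, and express it in the coordinates of $v$. Let $\Sigma(v,\eta)$ consist of $\varphi$ and all numbers $-s_2-s_3$ of denominator at most $\ell$, with $s_2,s_3\in\Q$ taken from these two sets respectively. By Lemma \ref{minimal}, a negative state at $(v,\eta)$ in a minimal labeling has its slope in $\Sigma(v,\eta)$.

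We claim that $\Sigma(v,\eta)\cap\Q$ lies in an interval of length $2\ell\ell'$, where $\ell'$ is the number of leaves in the branch. If a neighbor has the same slope $\varphi$ as $v$, then the change of coordinates has the form $s\mapsto\pm s+k$ and preserves lengths. Otherwise its slope $\varphi$ is some $r\in\Q$ at $v$. Each slope of its set has determinant at most $\ell$ with $r$ in absolute value, so it is $\varphi$ or lies within $\ell$ of $r$. The claim follows by induction.

Hence $\Sigma(v,\eta)$ has $O(\ell^4)$ elements, and each edge has $O(\ell^5)$ candidate states. The minimum in Theorem \ref{main} is found by dynamic programming on the tree. \qed

\medskip
{\sc Proof of Corollary \ref{leaves}.}
(1) The neutral labeling gives $n\le\ell$. For any labeling, let $\sigma_v$ be the sum of the $j_i$ on the interior edges at $v$. We claim that
\begin{equation}\label{potential}
3w_v+2\sigma_v\ge-2.
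\end{equation}
The tree is reduced, so $\sigma_v\ge J+I-N$. If $\varepsilon=0$, the left side is therefore at least
$$N+2I+2(J+1)-3\min(I,J+1)-2\ge-2.$$
In case (C), either the second edge is interior or $\alpha_2\ge2$. So $\sigma_v\ge2\varepsilon-N$, and the left side is at least $N+\varepsilon-3\ge-2$. In case (T), either two slopes are integers or $j_3\ge2$. So $\sigma_v\ge2$, while $w_v=-2$. This proves (\ref{potential}). There are $\ell-2$ trivalent vertices, and $\sum\sigma_v=0$. Hence $3(n-\ell)\ge-2(\ell-2)$, that is, $\ell\le3n-4$.

Let $T_r$ be a Montesinos tangle, made of $r-1$ copies of $Y$ glued $\varphi$ to $\varphi$ and of $r$ leaves with slopes in $\Q\setminus\Z$. Lemma \ref{vertical} gives $f_{T_r}(\varphi,1-r)\le r$ by induction. Glue $T_r$ to $U_{r-1}(s,\lambda,3)$, matching $\varphi$ with $s$. For $r\ge3$, this link has a reduced tree with $r+2(r-2)=3r-4$ leaves. Its bridge number is at most $r$ by (\ref{test}), and at least $r$ by the bound just proved.

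(2) Suppose that the slopes $\varphi$ of two neighbors $v,v'$ are adjacent. Give their edge the state $(\varphi,-1)$ at $v$, and make the other interior edges neutral. Then $w_{v'}\le-1$ and all other weights are $0$, so $n<\ell$.

Suppose that there is no such pair, and take a minimal labeling. By induction on the branch, every negative state has slope $\varphi$ at its vertex. Indeed, Lemma \ref{minimal} (ii) requires a positive state of integral slope. By induction this slope is the $\varphi$ of a neighbor, contrary to the assumption. For the same reason $I=0$ at every vertex. Hence all weights are nonnegative, and $n=\ell$. \qed

\begin{remark}
The following family shows how the bridge number depends on the sizes of the denominators. Let $2\le p<q$ be coprime, and let $E_{p,q}=Y\cup R(\beta/p)\cup R(\beta'/q)$ with $\beta/p+\beta'/q=1/(pq)$. For $r\ge3$, let $L=T_r\cup E_{p,q}$, where $\varphi$ on $\partial T_r$ is matched with $0$ on $\partial E_{p,q}$. Then
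$$
b(L)=\begin{cases}r&\text{if }p<r,\\ r+1&\text{if }p\ge r.\end{cases}
$$

To see this, note that the profile of $E_{p,q}$ is $2+w$. It is at least 2 for $j\le0$. It is $0$ at the states $(0,j)$ with $j\ge p$, at least 1 at all other states, and 1 at $(0,1)$. By Corollary \ref{leaves} (2) and (\ref{add}), every link $T_r\cup R(s)$ has bridge number at least $r$, and $T_r\cup R(1/2)$ has bridge number $r+1$. By Lemmas \ref{arc} (3) and \ref{ineq} (1), $f_{T_r}\ge r-1$ everywhere, and $f_{T_r}\ge r$ for $j\le0$. So $f_{T_r}(\varphi,-j)=r$ for $0\le j<r$. Summing (\ref{potential}) over the vertices of $T_r$ gives $f_{T_r}(\varphi,-j)>r$ for $j\ge r$. The formula now follows from Theorem \ref{profile}. For $r=3$ and $p=2$, these are the 3-bridge links of Jang's family $\mathcal L_3$ \cite{J1,J2}.
\end{remark}

\end{document}
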